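\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\gq}{\gamma_2}
\newcommand{\Rn}{\mathbb{R}_{\ge0}}

\title{Small and large quasi-kernels:\protect\\an unconditional transfer bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ai, Gutin, Liu and Meng bounded the minimum size of a quasi-kernel in a
source-free digraph, assuming a weighted form of the Large Quasi-kernel
Conjecture with parameter $\theta$. The best value of $\theta$ known for
all $n$-vertex digraphs has order $n^{-1/4}$. We prove that, in every
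digraph and for arbitrary nonnegative vertex costs, some dominating set
costs at most $4\log^2(2n)$ times as much as some quasi-kernel. Hence the
Large Quasi-kernel Conjecture holds up to a factor $O(\log^2n)$ when
out-neighbours are counted with multiplicity. It also follows that the
transfer bound holds unconditionally with $\theta=1/(4s\log^2(2n))$, where
$s$ is the largest size of an independent set in a closed
in-neighbourhood. A second argument gives $\theta=1/(10k\log^2(2n))$ when
the underlying graph has sim-width at most $k$. In particular, every
source-free chordal digraph has a quasi-kernel of size
$n-\Omega(n/\log^2n)$. The two conjectures themselves remain open.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider finite loopless digraphs, in which opposite arcs may occur.
Logarithms written $\log$ have base two. For $X\subseteq V(D)$, the set
$N^+[X]$ consists of $X$ and the heads of all arcs with tail in $X$, and
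$N^+(X)=N^+[X]\setminus X$. In-neighbourhoods are defined symmetrically.
The set $X$ is \emph{dominating} if $N^+[X]=V(D)$. A \emph{kernel} is an
independent dominating set, and a \emph{quasi-kernel} is an independent
set $Q$ for which $N^+[Q]$ is dominating. Quasi-kernels always exist, by a
theorem of Chv\'atal and Lov\'asz~\cite{CL}. We denote their minimum size
by $\gq(D)$, and the independence number by $\alpha(D)$. A digraph is
\emph{source-free} if each vertex has an in-neighbour.

The first conjecture below is due to Erd\H{o}s and Sz\'ekely
(see~\cite{Survey}), and the second to Spiro~\cite{Spiro}.

\begin{conjecture}[Small Quasi-kernel Conjecture]\label{conj:small}
If $D$ is source-free and has $n$ vertices, then $\gq(D)\le n/2$.
\end{conjecture}

\begin{conjecture}[Large Quasi-kernel Conjecture]\label{conj:large}
If $D$ has $n$ vertices, then $|N^+[Q]|\ge n/2$ for some quasi-kernel $Q$.
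\end{conjecture}

Conjecture~\ref{conj:small} is known for digraphs with a 4-colourable
underlying graph~\cite{KLS} and for split digraphs~\cite{NSS}. A linear
bound is known when the dichromatic number is bounded~\cite{ALP}.

For a function $f$ on $V(D)$, put $f(X)=\sum_{x\in X}f(x)$. Property
($W_\theta$) says that for each nonnegative integer weighting $f$ there is
a quasi-kernel $Q$ with $f(N^+[Q])\ge\theta f(V(D))$. Ai, Gutin, Liu and
Meng~\cite{AGLM} showed that a source-free digraph with this property,
where $0<\theta\le1/2$, satisfies
\begin{equation}\label{eq:transfer}
 \gq(D)\le\big\lfloor(1-\theta)\alpha(D)+\theta\mu\big\rfloor
 \le(1-\theta)n.
\end{equation}
Here $\mu$ is the size of a maximum matching of the underlying graph
between a maximum independent set and its complement. They concluded that
the two conjectures are equivalent.

To apply \eqref{eq:transfer} one has to establish ($W_\theta$), and the
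known general bounds lose a power of $n$. For
Conjecture~\ref{conj:large}, the bound $n^{1/3}$ of~\cite{Spiro} was
raised to $n^{1/2}$ in~\cite{Break,Rutschmann}, to $n^{2/3-o(1)}$ by
Rutschmann~\cite{Rutschmann}, and to $\Omega(n^{2/3})$ by
Spiro~\cite{Spiro2}. Following~\cite{Spiro2}, call a vertex
\emph{eligible} if it lies in a quasi-kernel, and let $\ell$ be the number
of eligible vertices. The current record is due to Wang and
Chen~\cite{WC}, who proved ($W_\theta$) with
$\theta=\Omega(\ell^{-1/4})$. This gives $\Omega(n^{3/4})$ for
Conjecture~\ref{conj:large} and $n-\Omega(n^{4/5})$ for
Conjecture~\ref{conj:small}.

We replace the hypothesis ($W_\theta$) by a local parameter. For a
nonempty digraph $D$ and a vertex $u$, define
\[
 s(u)=\alpha\bigl(D[N^-[u]]\bigr),\qquad s(D)=\max_{u}s(u),\qquad
 \Lambda=4\log^2(2\ell).
\]
Note that $s(u)\ge1$ and $4\le\Lambda\le4\log^2(2n)$.

\begin{theorem}\label{thm:main}
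Let $D$ be a nonempty source-free digraph and $I$ a maximum independent
set. Fix a maximum matching between $I$ and $V(D)\setminus I$ in the
underlying graph, and let $J$ be the set of vertices of $I$ that it
misses. Then
\begin{equation}\label{eq:main}
 \gq(D)\le\alpha(D)-\frac1\Lambda\sum_{x\in J}\;
 \max_{u\in N^-(x)}\frac1{s(u)}.
\end{equation}
In particular, \eqref{eq:transfer} holds with $\theta=1/(s(D)\Lambda)$.
\end{theorem}

This value of $\theta$ is larger than that of~\cite{WC} whenever
$s(D)=o(\ell^{1/4}/\log^2\ell)$. When $s(D)$ is bounded, it improves
$n-\Omega(n^{4/5})$ to $n-\Omega(n/\log^2n)$. The digraphs with $s(D)=1$
already include all tournaments, and are closed under disjoint unions and
the attachment of pendant sinks. Thus bounding $s(D)$ bounds neither the
independence number nor the dichromatic number.

Theorem~\ref{thm:main} comes from the following comparison between
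quasi-kernels and dominating sets, which involves no structural parameter.

\begin{theorem}\label{thm:cost}
For every nonempty digraph $D$ and every $c:V(D)\to\Rn$, there are a
dominating set $A$ and a quasi-kernel $Q$ such that
$c(A)\le\Lambda\,c(Q)$. If $c$ is constant, then $\Lambda$ can be replaced
by $2\log(\ell+1)$.
\end{theorem}

The second assertion is optimal up to the constant factor. Indeed, the
quasi-kernels of a tournament are singletons, while there are $n$-vertex
tournaments with domination number $(1-o(1))\log n$ or
more~\cite{Erdos}.

\begin{corollary}\label{cor:large}
Let $D$ be a nonempty digraph and $f:V(D)\to\Rn$.
\begin{enumerate}
\item Some quasi-kernel $Q$ satisfies
$\sum_{v\in Q}f(N^+[v])\ge f(V(D))/\Lambda$.
\item Some quasi-kernel $Q$ satisfies
$f(N^+[Q])\ge\Lambda^{-1}\sum_{u\in V(D)}f(u)/s(u)$.
\end{enumerate}
\end{corollary}

With unit weights, the first statement gives every digraph a quasi-kernel
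with
\[
 \sum_{v\in Q}|N^+[v]|\ge\frac{n}{4\log^2(2n)}.
\]
Conjecture~\ref{conj:large} would give $n/2$ for this sum, and the best
previous bound we know of is the $\Omega(n^{3/4})$ implied by~\cite{WC}.

Our last result allows $s(D)$ to be arbitrarily large. It uses the
sim-width of Kang, Kwon, Str{\o}mme and Telle~\cite{KKST}, whose
definition is recalled in Section~\ref{sec:sim}. Chordal graphs and
co-comparability graphs have sim-width at most one~\cite{KKST}, and a
graph with no induced matching of size $k+1$ has sim-width at most $k$.

\begin{theorem}\label{thm:sim}
Let $D$ be a digraph on $n\ge1$ vertices whose underlying graph has
sim-width at most $k$, where $k\ge1$. Then $V(D)$ is covered by the closed
out-neighbourhoods of at most $10k\log^2(2n)$ quasi-kernels. Consequently,
$D$ satisfies \textup{($W_\theta$)} with $\theta=1/(10k\log^2(2n))$, and
\eqref{eq:transfer} holds for this $\theta$ if $D$ is source-free.
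\end{theorem}

These results fall short of the conjectures in two respects. The values
of $\theta$ are not constant. Also, the exponents $3/4$ and $4/5$
of~\cite{WC} are not improved for arbitrary digraphs, since the
neighbourhoods counted in Corollary~\ref{cor:large}(1) may overlap
heavily.

The proofs use the deletion step of Chv\'atal and Lov\'asz, together with
Rutschmann's idea~\cite{Rutschmann} of tracking the eligible vertices.
Wang and Chen~\cite[Lemma~2.3]{WC} observed that a deletion cannot
increase the number of maximal quasi-kernels. In
Section~\ref{sec:halving} we choose each deletion so that it halves either
the number of quasi-kernels or a target set, in the spirit of the halving
algorithm of learning theory~\cite{Littlestone}. In
Section~\ref{sec:cost} we apply this procedure in increasing order of cost
and obtain Theorems~\ref{thm:main} and~\ref{thm:cost}.
Theorem~\ref{thm:sim} is proved in Section~\ref{sec:sim}.

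\section{Halving deletions}\label{sec:halving}

Fix a digraph $D$ with vertex set $V$, and let $E$ be its set of eligible
vertices. For $X\subseteq V$, let $\mathcal Q(X)$ be the family of
quasi-kernels of $D[X]$, and put $q(X)=|\mathcal Q(X)|$. We have
$\mathcal Q(\varnothing)=\{\varnothing\}$, so $q(X)\ge1$ for every $X$.

A \emph{step} at an independent set $S\subseteq X$ replaces $X$ by
$X\setminus N^+[S]$. A set is \emph{residual} if it can be obtained from
$V$ by a sequence of steps. The first lemma records the
Chv\'atal--Lov\'asz argument; compare~\cite{Rutschmann,Spiro2,WC}.

\begin{lemma}\label{lem:step}
Let $S\subseteq X$ be independent and $X'=X\setminus N^+[S]$. Then
\[
 R\longmapsto R\cup\bigl(S\setminus N^+(R)\bigr)
\]
is an injection from $\mathcal Q(X')$ into
$\{Q\in\mathcal Q(X):S\subseteq N^+[Q]\}$.
\end{lemma}

\begin{proof}
Let $Q$ be the image of $R$. No arc goes from $S$ to $R$, because
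$R\subseteq X'$, and no arc goes from $R$ to $S\setminus N^+(R)$. Hence
$Q$ is independent. Clearly $S\subseteq N^+[Q]$, so each vertex of
$X\cap N^+[S]$ is at distance at most two from $Q$ in $D[X]$. Each vertex
of $X'$ is at distance at most two from $R$. Thus $Q\in\mathcal Q(X)$.
The map is injective since $R=Q\cap X'$.
\end{proof}

Iterating the lemma, we see that if $X$ is residual, then every member of
$\mathcal Q(X)$ is contained in a quasi-kernel of $D$. As a nonempty
digraph has a nonempty quasi-kernel, it follows that
\begin{equation}\label{eq:empty}
 X\text{ is residual and }X\cap E=\varnothing
 \quad\Longrightarrow\quad X=\varnothing.
\end{equation}

\begin{lemma}\label{lem:halving}
Let $P\subseteq X\subseteq V$. There is a sequence of steps leading from
$X$ to a set disjoint from $P$, and consisting of
\begin{enumerate}
\item at most $\log q(X)$ steps at single vertices of $P$, and
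\item at most $\log(|P|+1)$ steps at a quasi-kernel of the digraph induced
by the current set.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the current set, and suppose that $p=|P\cap Y|$ is positive.

Assume first that some $a\in P\cap Y$ lies in $N^+[Q]$ for at most half of
the sets $Q\in\mathcal Q(Y)$. We take a step at $\{a\}$. By
Lemma~\ref{lem:step}, the new set $Y'$ satisfies $q(Y')\le q(Y)/2$.

Otherwise, each vertex of $P\cap Y$ lies in $N^+[Q]$ for more than half of
the sets $Q\in\mathcal Q(Y)$. By averaging, there is a
$Q\in\mathcal Q(Y)$ with $|N^+[Q]\cap P\cap Y|>p/2$. We take a step at
$Q$. The new set $Y'$ satisfies $|P\cap Y'|\le(p-1)/2$, that is,
$|P\cap Y'|+1\le(p+1)/2$.

Both $q(Y)$ and $|P\cap Y|+1$ are at least one, and no step increases
either of them. Steps of the first kind at least halve the former, and
steps of the second kind at least halve the latter. This gives the two
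bounds.
\end{proof}

\section{Costs, neighbourhoods and matchings}\label{sec:cost}

\subsection{Proof of the cost theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Let $\beta$ be the maximum of $c(Q)$ over all quasi-kernels $Q$ of $D$.
Every eligible vertex has cost at most $\beta$. By Lemma~\ref{lem:step},
every residual set $X$ satisfies
\begin{equation}\label{eq:cheap}
 R\subseteq E\cap X\quad\text{and}\quad c(R)\le\beta
 \qquad\text{for all }R\in\mathcal Q(X).
\end{equation}
Give a step at $S$ the cost $c(S)$. If a sequence of steps leads from $V$
to $\varnothing$, then the union of the sets used is dominating. So it is
enough to find such a sequence of total cost at most $\Lambda\beta$.

Put $m=\lceil\log\ell\rceil$ and $\delta_i=2^{i-m}\beta$ for
$0\le i\le m$. We work in stages $0,\dots,m$. After stage $i$, the current
set will contain no eligible vertex of cost at most $\delta_i$.

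In stage $0$ we take steps at single eligible vertices of cost at most
$\delta_0$ for as long as such a vertex remains. This costs at most
$\ell\delta_0\le\beta$. If $\beta=0$, then no eligible vertex is left, and
we are done by \eqref{eq:empty}. Assume from now on that $\beta>0$.

Let $1\le i\le m$, and let $X$ be the set remaining after stage $i-1$.
Every vertex of $E\cap X$ costs more than $\delta_{i-1}$. By
\eqref{eq:cheap}, each member of $\mathcal Q(X)$ is a subset of $E$ with
at most $h=\beta/\delta_{i-1}$ elements. Here $h$ is a positive integer,
and therefore
\[
 q(X)\le(\ell+1)^h.
\]
Apply Lemma~\ref{lem:halving} to $P=\{v\in E\cap X:c(v)\le\delta_i\}$. A
step of the first kind costs at most $\delta_i$, and a step of the second
kind costs at most $\beta$ by \eqref{eq:cheap}. The cost of stage $i$ is
thus at most
\[
 \delta_i h\log(\ell+1)+\beta\log(\ell+1)=3\beta\log(\ell+1).
\]

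Since $\delta_m=\beta$, no eligible vertex survives stage $m$, and the
final set is empty by \eqref{eq:empty}. The total cost is at most
\[
 \beta\bigl(1+3m\log(\ell+1)\bigr)\le4\beta\log^2(2\ell)=\Lambda\beta,
\]
because each of $1$, $m$ and $\log(\ell+1)$ is at most $\log(2\ell)$.

For the last assertion we may assume that $c\equiv1$. Then
$q(V)\le(\ell+1)^\beta$. One application of Lemma~\ref{lem:halving}, with
$X=V$ and $P=E$, reaches the empty set at cost at most
$2\beta\log(\ell+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
Set $c(v)=f(N^+[v])$. Every dominating set $A$ has $c(A)\ge f(V)$, so (1)
follows from Theorem~\ref{thm:cost}.

For (2), apply (1) to the weighting $g(u)=f(u)/s(u)$. The resulting set
$Q$ is independent, so $|Q\cap N^-[u]|\le s(u)$ for all $u$. Hence
\[
 \frac{g(V)}\Lambda\le\sum_{v\in Q}g(N^+[v])
 =\sum_{u\in N^+[Q]}g(u)\,|Q\cap N^-[u]|\le f(N^+[Q]).\qedhere
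\]
\end{proof}

\subsection{Reducing a quasi-kernel along a matching}

The local bound \eqref{eq:main} needs a version of the transfer theorem
for one given quasi-kernel. The next lemma is implicit in~\cite{AGLM}, and
its proof is a condensed form of the argument there.

\begin{lemma}\label{lem:transfer}
Let $I$ be a maximum independent set of a digraph $D$, let $M$ be a
maximum matching between $I$ and $V\setminus I$ in the underlying graph,
and let $J\subseteq I$ be the set of vertices missed by $M$. For a
quasi-kernel $K$, let $J_K$ consist of the vertices of $J$ with an
in-neighbour in $N^+[K]$. Then $\gq(D)\le\alpha(D)-|J_K|$.
\end{lemma}

\begin{proof}
Work in the bipartite graph formed by the edges between $I$ and
$V\setminus I$. Let $I_0$ be the set of vertices of $I$ reachable from $J$
by an $M$-alternating path, possibly of length zero, and let $C$ be the
set of their neighbours. As $M$ has no augmenting path, each $y\in C$ has
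a mate $y^*$, and $y\mapsto y^*$ is a bijection from $C$ to
$I_0\setminus J$. In particular, $|I_0|=|C|+|J|$.

Put $H=V\setminus(I_0\cup C)$. No arc joins $H$ and $I_0$, so
$(K\cap H)\cup I_0$ is independent. Thus
\begin{equation}\label{eq:H}
 |K\cap H|\le\alpha(D)-|C|-|J|.
\end{equation}

Define
\[
 R_0=(K\setminus I_0)\cup\{y^*:y\in C,\ y^*\in K,\ y^*\to y\}.
\]
For each $y\in(C\cap N^+(K))\setminus N^+(R_0)$ select an in-neighbour in
$K$, and let $R_1$ be the set of selected vertices. All out-neighbours of
$K\cap I_0$ lie in $C$, so $N^+(R_0\cup R_1)=N^+(K)$. Let $R_2$ be the set
of vertices of $K\setminus(R_0\cup R_1)$ with no in-neighbour in $N^+(K)$,
and put $P=R_0\cup R_1\cup R_2$. Then $P$ is independent. It reaches
within two steps every vertex that lies in $N^+(K)$ or has an in-neighbour
there. Any other vertex lies in $K$, and hence in $P$. So $P$ is a
quasi-kernel.

We map $P\setminus H$ into $C\cup(J\setminus J_K)$ as follows.
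\begin{enumerate}
\item A vertex of $K\cap C$ is mapped to itself, a vertex of $K$.
\item A vertex $y^*\in R_0\cap I_0$ is mapped to $y$, which lies in
$N^+(R_0)$.
\item A vertex of $R_1$ is mapped to one of the vertices for which it was
selected. This vertex lies in $N^+(K)\setminus N^+(R_0)$.
\item A vertex $v\in R_2$ lies in $I_0$ and has no in-neighbour in
$N^+[K]$. If $v\in J$, then $v\notin J_K$, and we map $v$ to itself.
Otherwise $v=y^*$ for some $y\in C$. Since $v\notin R_0$, we have $y\to v$
and so $y\notin N^+[K]$. We map $v$ to $y$.
\end{enumerate}
The map is injective in each case, and different cases have disjoint
images. Therefore $|P\setminus H|\le|C|+|J|-|J_K|$. Adding \eqref{eq:H}
gives $|P|\le\alpha(D)-|J_K|$.
\end{proof}

\subsection{Proof of the unconditional transfer bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $x\in J$, choose an in-neighbour $p(x)$ for which $s(p(x))$ is as
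small as possible. Let $f(u)$ be the number of $x\in J$ with $p(x)=u$. By
Corollary~\ref{cor:large}(2), there is a quasi-kernel $K$ with
\[
 |J_K|\ge f(N^+[K])\ge\frac1\Lambda\sum_{u\in V}\frac{f(u)}{s(u)}
 =\frac1\Lambda\sum_{x\in J}\frac1{s(p(x))}.
\]
Lemma~\ref{lem:transfer} now gives \eqref{eq:main}.

Let $\theta=1/(s(D)\Lambda)\le1/4$. Since $|J|=\alpha(D)-\mu$, the
right-hand side of \eqref{eq:main} is at most
$(1-\theta)\alpha(D)+\theta\mu$. This is at most $(1-\theta)n$, because
$\theta\le1-\theta$ and $\alpha(D)+\mu\le n$.
\end{proof}

\section{Digraphs of bounded sim-width}\label{sec:sim}

A graph $G$ has \emph{sim-width} at most $k$ if its vertices can be
identified with the leaves of a tree of maximum degree at most three so
that the following holds. For each edge of the tree, consider the
bipartition of $V(G)$ given by removing that edge. Then no $k+1$ edges
crossing this bipartition form an induced matching of $G$.

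We need only one consequence. Each $Y\subseteq V(G)$ with $|Y|\ge2$ has a
partition $Y=Y_1\mathbin{\dot\cup}Y_2$ such that
\begin{equation}\label{eq:cut}
 \begin{gathered}
 |Y_1|,|Y_2|\le2|Y|/3,\\
 \text{no $k+1$ edges between $Y_1$ and $Y_2$ form an induced matching of
 $G$.}
 \end{gathered}
\end{equation}
If no edge of the tree gave such a partition, we could direct every edge
towards the side with more than $2|Y|/3$ vertices of $Y$. Some node would
have no outgoing edge. It cannot be a leaf, as $|Y|\ge2$. It cannot be an
internal node either, since each of its at most three branches would
contain fewer than $|Y|/3$ vertices of $Y$.

\subsection{Kernels of acyclic dominating sets}

Call a vertex set $A$ of a digraph $F$ \emph{acyclic} if $F[A]$ has no
directed cycle. Then $F[A]$ has a unique kernel, denoted by $\ker A$.
Every maximal acyclic set is dominating, and the kernel of an acyclic
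dominating set is a quasi-kernel; see~\cite{Spiro}. For tournaments, the
vertices that arise in this way form the Banks set~\cite{Banks}.

We call a set \emph{extendable in $F$} if it is contained in $\ker A$ for
some acyclic dominating set $A$ of $F$. Let $\tau(F)$ be the least $t$
such that some acyclic dominating set of $F$ is a union of $t$ extendable
sets. We put $\tau(F)=0$ if $F$ is empty, and $\tau(F)=\infty$ if there is
no such $t$. By definition, the closed out-neighbourhoods of $\tau(F)$
quasi-kernels cover $V(F)$. Part (2) of the next lemma lets us discard
vertices without increasing the number of sets used.

\begin{lemma}\label{lem:tau}
Let $F$ be a digraph.
\begin{enumerate}
\item If $\{v\}$ is extendable in $F$, then
$\tau(F)\le\tau(F-N^+[v])+1$.
\item If $Z=\{v:\{v\}\text{ is extendable in }F\}$, then
$\tau(F)\le\tau(F[Z])$.
\item If $F$ is the disjoint union of $F_1$ and $F_2$, then
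$\tau(F)\le\max\{\tau(F_1),\tau(F_2)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $B$ is acyclic in $F$ and that $A$ is an acyclic dominating
set of $F-N^+[B]$. No arc goes from $B$ to $A$. Hence $A\cup B$ is an
acyclic dominating set of $F$, and $A\cap\ker(A\cup B)$ is a kernel of
$F[A]$. By uniqueness,
\begin{equation}\label{eq:kernel}
 \ker A\subseteq\ker(A\cup B).
\end{equation}

Taking $B=\{v\}$ shows that sets extendable in $F-N^+[v]$ are extendable
in $F$. Adding $v$ to an acyclic dominating set of $F-N^+[v]$ proves (1).

For (2), let $B$ be an acyclic dominating set of $F[Z]$. We claim that $B$
is dominating in $F$. If not, then $F-N^+[B]$ is nonempty, and we choose
an acyclic dominating set $A$ in it. By \eqref{eq:kernel}, the nonempty
set $\ker A$ is contained in $Z$. But $Z\subseteq N^+[B]$, a
contradiction. Thus every acyclic dominating set of $F[Z]$ is one of $F$,
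and every set extendable in $F[Z]$ is extendable in $F$. This proves (2).

For (3), the union of acyclic dominating sets of $F_1$ and $F_2$ is an
acyclic dominating set of $F$, and its kernel is the union of their
kernels. So the union of a set extendable in $F_1$ and a set extendable in
$F_2$ is extendable in $F$. It remains to pair up the sets of the two
representations, padding the shorter one with empty sets.
\end{proof}

\subsection{Removing the edges of a cut}

\begin{lemma}\label{lem:cut}
Let $\mathcal E$ be a set of $m\ge1$ edges in the underlying graph of a
digraph $F$. If no $k+1$ of them form an induced matching, then there is a
vertex $v$ such that $N^+[v]$ meets at least $m/(4k)$ edges of
$\mathcal E$.
\end{lemma}

\begin{proof}
Regard edges as pairs of vertices, and say that $e$ \emph{hits} $e'$ if
$N^+[e]\cap e'\ne\varnothing$. Join two distinct members of $\mathcal E$
if one hits the other. An independent set of this auxiliary graph is an
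induced matching, and so has size at most $k$. By Tur\'an's theorem, the
auxiliary graph has at least $m(m/k-1)/2$ edges. Every member of
$\mathcal E$ also hits itself. The number of ordered pairs $(e,e')$ in
which $e$ hits $e'$ is therefore at least
\[
 \frac m2\Bigl(\frac mk-1\Bigr)+m\ge\frac{m^2}{2k}.
\]
Some $e$ hits at least $m/(2k)$ edges, and one of its two ends is the
required vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
We show by induction on $r=|Y|$ that every nonempty $Y\subseteq V(D)$
satisfies
\begin{equation}\label{eq:tau}
 \tau(D[Y])\le1+10k\log^2r.
\end{equation}
This is clear for $r=1$. Let $r\ge2$, and choose $Y_1,Y_2$ as in
\eqref{eq:cut}.

Starting from $F=D[Y]$, repeat the following. If some singleton is not
extendable in $F$, replace $F$ by the digraph $F[Z]$ of
Lemma~\ref{lem:tau}(2). If all singletons are extendable and $F$ still has
an arc joining $Y_1$ and $Y_2$, apply Lemma~\ref{lem:cut} to the edges of
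its underlying graph that cross this partition, and replace $F$ by
$F-N^+[v]$. Each operation removes a vertex. The process therefore stops,
and the final digraph has no arc between $Y_1$ and $Y_2$.

Initially at most $r^2/4$ edges cross the partition. An operation of the
second kind multiplies their number by at most $1-1/(4k)$, and is
performed only if this number is positive. The number of such operations
is thus at most
\[
 1+4k\ln(r^2/4)\le8k\ln r.
\]
The final digraph is the disjoint union of two induced subdigraphs of $D$,
each with at most $2r/3$ vertices. By Lemma~\ref{lem:tau} and induction,
\begin{align*}
 \tau(D[Y])&\le8k\ln r+1+10k\log^2(2r/3)\\
 &\le1+10k\log^2r-k\bigl(10\log(3/2)-8\ln2\bigr)\log r.
\end{align*}
As $10\log(3/2)>5.8>8\ln2$, this proves \eqref{eq:tau}.

Taking $Y=V(D)$, we find that at most $1+10k\log^2n\le10k\log^2(2n)$
quasi-kernels have closed out-neighbourhoods covering $V(D)$. Averaging
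over them gives ($W_\theta$) with $\theta=1/(10k\log^2(2n))$.

Finally, let $D$ be source-free. Assign an in-neighbour to each $x\in J$,
and weight each vertex by the number of times it is assigned. Property
($W_\theta$) yields a quasi-kernel $K$ with
$|J_K|\ge\theta|J|=\theta(\alpha(D)-\mu)$, and \eqref{eq:transfer} follows
from Lemma~\ref{lem:transfer}.
\end{proof}

\end{document}
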